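\documentclass[runningheads,a4paper,11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sign}{sign}

\title{Deterministic Near-Quadratic Turing Kernels for Knapsack and Subset Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deterministic Near-Quadratic Turing Kernels}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Etscheid, Kratsch, Mnich and R\"oglin showed that \textsc{Knapsack} and \textsc{Subset Sum} with $n$ items have deterministic kernels of size $\Oh(n^4)$, and that size $\Oh(n^{2-\varepsilon})$ would refute the Exponential Time Hypothesis. Polynomial-time reductions to near-quadratic size were known only through hashing modulo a random prime with $\Omega(n)$ bits.

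We derandomize these reductions up to polylogarithmic factors. For \textsc{Subset Sum} we give a kernelization of size $\Oh(n^2\log^8 n)$ that has no false negatives and uses only $\Oh(\log n)$ random bits. It yields deterministic non-adaptive Turing kernels of the same size for both problems. With adaptive queries we reach size $\Oh(n^2\log n)$, while $o(n^2)$ is impossible under the Exponential Time Hypothesis. For deterministic kernels that output a single instance we obtain size $\Oh(n^3\log\log n/\log n)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of \textsc{Knapsack} or \textsc{Subset Sum} with $n$ items has only $2^n$ candidate solutions, but its numbers may be arbitrarily long. It is natural to ask how many of their bits an efficient algorithm has to keep. Kernelization makes this question precise: the task is to replace the instance, in polynomial time, by one or several instances whose size depends on $n$ alone.

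Etscheid, Kratsch, Mnich and R\"oglin~\cite{EKMR} gave the first deterministic polynomial bound. Using the weight reduction of Frank and Tardos~\cite{FT}, they obtained kernels of size $\Oh(n^4)$ for both problems. They also excluded size $\Oh(n^{2-\varepsilon})$ under the Exponential Time Hypothesis (ETH)~\cite{IPZ}. Jansen, Roy and W{\l}odarczyk~\cite{JRW} proved this lower bound assuming $\mathsf{NP}\nsubseteq\mathsf{coNP/poly}$. More recently, Jansen, Kahler and Wambsganz~\cite{JKW} constructed equivalent instances of size $\Oh(n^2\log n)$, but their algorithm takes exponential time.

With randomness the lower bound can be met. Harnik and Naor~\cite{HN} reduce a \textsc{Subset Sum} instance modulo a random prime with $\Theta(n)$ bits, which leaves $\Oh(n^2)$ bits in total. Nederlof, van Leeuwen and van der Zwaan~\cite{NLZ} showed how to replace inequalities by polynomially many equations. Together with hashing, this turns a \textsc{Knapsack} instance into a list of instances of quadratic size, that is, it gives a randomized \emph{Turing kernel}. Derandomizing such hashing-based kernels is posed as an open question in~\cite{JRW}. The prime is drawn from a set of exponential size, so one cannot try all choices. To our knowledge, no deterministic near-quadratic bound was known even when many output instances are allowed.

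\paragraph{Our work.}
Our main result, in Sect.~\ref{sec:main}, is a replacement for the random prime that needs only $\Oh(\log n)$ random bits. It maps a \textsc{Subset Sum} instance to one of size $\Oh(n^2\log^8 n)$. By trying all seeds we get a deterministic polynomial-time algorithm that writes down a list of such instances, all of which are ``yes'' if and only if the input is. For \textsc{Knapsack} we get a disjunction of such lists.

The proof cuts a long equation into shorter ones and takes a few linear combinations of them. The obstacle is that the carries between the pieces are not linear functions of the solution. We show that a few cheap extra equations confine all candidate solutions, with their carries, to a subspace of dimension $\Oh(n)$. The subspace designs of Guruswami and Kopparty~\cite{GK} then supply the linear combinations. Their use as lossy rank condensers goes back to Forbes and Guruswami~\cite{FG}, and recursive rank condensing is familiar from identity testing~\cite{FS}. Spending $\Theta(\log n)$ fresh bits in every round of the recursion would give a list of quasipolynomial length. We avoid this by letting the rounds share their random bits. Each round first applies a cheap lossy step and recovers the lost dimensions later. This recovery is in the spirit of repeated extraction~\cite{WZ}.

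In Sect.~\ref{sec:shrink} we show that adaptive queries bring the size down to $\Oh(n^2\log n)$. The same section gives a deterministic single-instance kernel of size $\Oh(n^3\log\log n/\log n)$. Both results build on simultaneous Diophantine approximation, as does the work of Frank and Tardos. In Sect.~\ref{sec:lower} we observe that the lower bound of~\cite{EKMR} extends to Turing kernels.

Thus, under ETH, the optimal exponent for deterministic Turing kernels is $2$, with or without adaptivity. We do not reach this exponent with a deterministic kernel that outputs a single instance.

\section{Preliminaries}
\label{sec:prelim}

We study the following problem.

\begin{center}
\framebox[\textwidth]{
\begin{tabular}{rl}
\multicolumn{2}{l}{{\sc Knapsack($n$)}}\\
\textit{Input:} & Weights $w\in\Q^n$, profits $p\in\Q^n$, and bounds $W,P\in\Q$.\\
\textit{Parameter:} & $n$.\\
\textit{Question:} & Does some $x\in\{0,1\}^n$ satisfy both $w\cdot x\le W$ and $p\cdot x\ge P$?
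\end{tabular}}
\end{center}

\textsc{Subset Sum($n$)} is the special case in which $w=p$, $W=P$, and all numbers are non-negative integers. Numbers are written in binary, and the size of an instance is its number of bits. A \emph{kernel} of size $f(n)$ is a polynomial-time algorithm that outputs one instance of size at most $f(n)$ with the same answer. A \emph{Turing kernel} of size $f(n)$ decides the problem in polynomial time using oracle queries of size at most $f(n)$. It is \emph{non-adaptive} if it writes down all queries before any is answered. All our queries are \textsc{Subset Sum} instances, and hence also \textsc{Knapsack} instances. Logarithms are binary, and we assume that $n$ exceeds a suitable constant.

Put $r=n+1$ and $X=\{0,1\}^n\times\{1\}$. The last coordinate absorbs right-hand sides, so a \textsc{Knapsack} instance consists of two inequalities of the form $c\cdot x\ge0$ over $X$. An integer equation $a\cdot x=0$ over $X$ is a \textsc{Subset Sum} instance with at most $n$ items: complement the variables that have negative coefficients, and answer ``no'' if the target becomes negative. Two vectors $w,w'$ are \emph{equivalent on} a set $Y$ if $\sign(w\cdot b)=\sign(w'\cdot b)$ for all $b\in Y$. We use the following special case of Frank and Tardos' theorem.

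\begin{theorem}[\cite{FT}]
\label{thm:ft}
Given $w\in\Q^r$, one can compute in polynomial time an integer vector with entries of $\Oh(r^3)$ bits that is equivalent to $w$ on $\{b\in\Z^r:\norm{b}_1\le r\}$.
\end{theorem}

Several equations can be \emph{aggregated} into one. If $A$ and $e_0,\ldots,e_{s-1}$ are integers with $|e_i|<A$, then $\sum_iA^ie_i=0$ holds only if all $e_i$ vanish, since the first non-zero $e_i$ would be divisible by $A$. The next lemma is a variant of the main result of~\cite{NLZ}.

\begin{lemma}
\label{lem:exact}
Given a constant number of inequalities $c\cdot x\ge0$ with $c\in\Z^r$ and $\norm{c}_\infty<2^m$, one can compute $(mr)^{\Oh(1)}$ equations with coefficients of $\Oh(m+\log r)$ bits, in time $(mr)^{\Oh(1)}$, such that $x\in X$ satisfies all the inequalities if and only if it satisfies one of the equations.
\end{lemma}
\begin{proof}
Let $c^{(t)}=\lfloor c/2^t\rfloor$, rounded coordinatewise. We claim that $c\cdot x\ge0$ if and only if $c^{(t)}\cdot x\in\{0,\ldots,r\}$ for some $t\in\{0,\ldots,m\}$. One direction follows from $c\cdot x\ge2^tc^{(t)}\cdot x$. For the other, take the largest $t\le m$ with $c^{(t)}\cdot x\ge0$. If $t=m$, then $c^{(t)}\cdot x=0$, because $c^{(m)}$ has no positive entry. Otherwise $c^{(t)}\cdot x\le2c^{(t+1)}\cdot x+r<r$.

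Now choose $t$ and the value of $c^{(t)}\cdot x$ for each inequality in all possible ways, and aggregate the equations belonging to each choice.
\qed
\end{proof}

\section{Near-Quadratic Kernels via Subspace Designs}
\label{sec:main}

\subsection{Guruswami and Kopparty's Subspace Designs}

Let $q>K$ be a prime. We identify $e\in\FF_q^K$ with the polynomial $\sum_{l<K}e_lY^l$. For $\alpha\in\FF_q$ and $k\le K$, let $M(\alpha,k)$ be the $k\times K$ matrix with entries $\binom{l}{i}\alpha^{l-i}$ for $0\le i<k$ and $0\le l<K$, where the entry is $0$ if $l<i$. Its kernel over $\FF_q$ consists of the polynomials divisible by $(Y-\alpha)^k$. We also regard $M(\alpha,k)$ as an integer matrix with entries in $\{0,\ldots,q-1\}$. For completeness we include the proof of the following bound.

\begin{lemma}[\cite{GK}]
\label{lem:design}
Every subspace $E\subseteq\FF_q^K$ of dimension at most $k/2$ satisfies
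\[
\sum_{\alpha\in\FF_q}\dim\bigl(E\cap\ker M(\alpha,k)\bigr)\le K.
\]
\end{lemma}
\begin{proof}
Let $d=\dim E\ge1$, and let $D$ be the Wronskian of a basis of $E$, that is, the determinant of the matrix whose columns list the derivatives of orders $0,\ldots,d-1$ of the basis elements. A change of basis multiplies $D$ by a non-zero constant. Take a monic basis with degrees $l_1<\cdots<l_d$. The coefficient of $Y^{\sum_sl_s-\binom d2}$ in $D$ is the Vandermonde determinant $\prod_{s<t}(l_t-l_s)$, which is non-zero because $K<q$. Hence $D\ne0$, and $\deg D\le dK$.

If $\dim(E\cap\ker M(\alpha,k))=\delta$, we can choose a basis in which $\delta$ elements are divisible by $(Y-\alpha)^k$. Their columns are divisible by $(Y-\alpha)^{k-d+1}$, so $\alpha$ is a root of $D$ of multiplicity at least $\delta(k-d+1)\ge\delta d$. Summing over $\alpha$ proves the lemma.
\qed
\end{proof}

\subsection{Cutting an Equation into Pieces}

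Let $B$ be a positive multiple of an integer $Q\ge2$. Consider an integer equation $c\cdot z=0$ in at most $\nu$ variables with $\norm{c}_\infty<B^\ell$. Expanding the absolute value of each coefficient in base $B$ and keeping its sign, we get $c=\sum_{i=0}^{\ell-1}B^ic_i$ with $\norm{c_i}_\infty<B$. Let $\bar c_i$ be $c_i$ reduced modulo $Q$, with entries in $\{0,\ldots,Q-1\}$.

To \emph{cut the equation into $\ell$ pieces with base $B$}, we introduce integer variables $\kappa_i,\theta_i$ for $1\le i<\ell$, put $\kappa_0=\kappa_\ell=0$, and write down
\begin{align}
c_i\cdot z+\kappa_i-B\kappa_{i+1}&=0 &&(0\le i<\ell),\label{eq:piece}\\
\bar c_i\cdot z+\kappa_i-Q\theta_i&=0 &&(1\le i<\ell).\label{eq:check}
\end{align}
We call the equations~\eqref{eq:piece} \emph{pieces} and the equations~\eqref{eq:check} \emph{checks}. The variables $\kappa_i$ are the carries. The checks have small coefficients and will be kept in the output, whereas the pieces will be compressed further.

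\begin{lemma}
\label{lem:cut}
The pieces imply $c\cdot z=0$. Conversely, if $z$ is an integer vector with $c\cdot z=0$ and $\norm{z}_\infty\le R$, then there are integers $\kappa_i,\theta_i$ of absolute value at most $\nu R$ that satisfy all pieces and checks.
\end{lemma}
\begin{proof}
Multiplying the $i$-th piece by $B^i$ and summing gives $c\cdot z=0$. For the converse put
\[
\kappa_i=B^{-i}\sum_{l<i}B^lc_l\cdot z=-\sum_{l\ge i}B^{l-i}c_l\cdot z .
\]
The second expression shows that $\kappa_i$ is an integer, and the first shows that $|\kappa_i|\le\nu R$. These values satisfy~\eqref{eq:piece}. Since $Q$ divides $B$, it follows that $Q$ divides $\bar c_i\cdot z+\kappa_i$. This number has absolute value at most $(Q-1)\nu R+\nu R$, so the quotient $\theta_i$ is as required.
\qed
\end{proof}

\subsection{Kernelization for Subset Sum with a Logarithmic Seed}

\begin{theorem}
\label{thm:seed}
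There is a deterministic polynomial-time algorithm that, given a \textsc{Subset Sum} instance with $n$ items and a seed of $\Oh(\log n)$ bits, outputs a \textsc{Subset Sum} instance with $\Oh(n\log^4n)$ items and numbers of $\Oh(n\log^4n)$ bits. If the input is a ``yes''-instance, then so is the output for every seed. If the input is a ``no''-instance, then so is the output for at least three quarters of the seeds.
\end{theorem}

By Theorem~\ref{thm:ft} we may assume that the input is an equation $a\cdot x=0$ over $X$ with $\norm{a}_\infty<2^m$, where $m=\Theta(n^3)$.

We construct systems $H_0z=0,\ldots,H_Tz=0$ of $K$ equations each, in which the coefficient length drops by a factor $g$ from one system to the next. Each system is condensed in stages $j=0,\ldots,J$. Later stages produce fewer equations but need more random bits. As they produce few equations, we can afford to cut these into many pieces and place them in a much later system. This delay lets a stage use the same random bits as the systems that it skips.

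\paragraph{Parameters.}
Let $N$ be the power of two with $2r\le N<4r$. Let $g$ be the least power of two with $g^3\ge16\log m$; note that $g\ge4$. Define
\[
T=\lceil\log_gm\rceil\le\log m,\qquad K=2Ng^3,\qquad \nu=r+2TK.
\]
Choose a prime $q$ with $K^3<q<2K^3$, and put
\[
Q=N^2\nu^T+Kq,\qquad B_t=Q^{g^{T-t}}\quad(0\le t\le T).
\]
Thus $K=\Oh(n\log n)$ and $\log Q=\Oh(\log^2n)$. For $j\ge0$ put
\[
u_j=g^{3\cdot2^j},\qquad k_j=K/u_j,\qquad d_j=2^{j+1}-1,
\]
and let $J$ be the largest index with $k_J\ge2$. Then $k_0=2N$, and $k_0,\ldots,k_J$ are powers of two. Stage $j$ will produce $k_j$ equations with delay $d_j$.

The seed is a sequence of symbols $\sigma_1,\ldots,\sigma_{T+d_J}\in\{0,\ldots,g^9-1\}$. Since $T\log g\le\log(gm)$ and $d_J\log g\le\log u_J\le\log K$, it has $\Oh(\log n)$ bits. For $0\le t<T$ and $0\le j\le J$, let $\alpha_{t,j}$ be the integer whose $2^j$ digits in base $g^9$ are
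\[
\sigma_{t+2^j},\ldots,\sigma_{t+d_j}.
\]
For a random seed, $\alpha_{t,j}$ is uniform on $\{0,\ldots,u_j^3-1\}$, and $u_j^3<q$. We abbreviate $M_{t,j}=M(\alpha_{t,j},k_j)$.

\paragraph{The construction.}
The $r$ coordinates of $x$ are the variables of time $0$. The matrix $H_0$ has first row $a$ and $K-1$ zero rows. For $t=1,\ldots,T$ we do the following.
\begin{quote}
For every pair $(s,j)$ with $0\le s<t$, $0\le j\le J$ and $\min\{s+d_j,T\}=t$, form the $k_j$ integer equations $M_{s,j}H_sz=0$. Cut each of them into $2g^{t-s}$ pieces with base $B_t$. The pieces obtained from all pairs, padded with zero rows to $K$ rows, form $H_t$. The new variables and checks are said to be \emph{of time $t$}. Variables of time $t$ are restricted to $\{-\nu^t,\ldots,\nu^t\}$.
\end{quote}
The \emph{final system} consists of the condition $x\in X$, the bounds on the variables, all checks, and the equations $H_Tz=0$.

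\begin{lemma}
\label{lem:size}
The construction is well defined, the entries of $H_t$ have absolute value at most $B_t$, and there are at most $\nu$ variables and at most $TK$ checks.
\end{lemma}
\begin{proof}
We have $2^m\le B_0$. By induction, the entries of $M_{s,j}H_s$ have absolute value less than
\[
KqB_s\le B_s^2=B_t^{\,2g^{t-s}} .
\]
So each cut is possible, and its pieces have coefficients of absolute value at most $B_t$.

Fix $t$ and $j$. A pair $(s,j)$ contributes to $H_t$ only if $1\le t-s\le d_j$. These pairs therefore contribute at most
\[
k_j\sum_{i=1}^{d_j}2g^i\le4k_jg^{d_j}=4Kg^{-2^j-1}
\]
pieces. The sum over $j$ is at most $8K/g^2\le K$. Hence at most $K$ pieces, $K$ checks and $2K$ variables are created at each time.
\qed
\end{proof}

Let $Z_t$ be the set of integer assignments to the variables of times $0,\ldots,t$ that satisfy $x\in X$, the bounds, and the checks of times $1,\ldots,t$. No piece is imposed here. The key observation is that the dimension of $Z_t$ is bounded independently of the number of carries.

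\begin{lemma}
\label{lem:rank}
For every seed and every $t$, the rational span of $Z_t$ has dimension less than $N$.
\end{lemma}
\begin{proof}
Let $z^{(1)},\ldots,z^{(N)}\in Z_t$, and let $x^{(1)},\ldots,x^{(N)}\in X$ be their parts of time $0$. We begin with the pigeonhole argument of Siegel's lemma. The $(N+1)^N$ combinations of the $x^{(i)}$ with coefficients in $\{0,\ldots,N\}$ take at most $(N^2+1)^r<(N+1)^N$ values. Hence there is a non-zero $\lambda\in\Z^N$ with $\norm{\lambda}_1\le N^2$ and $\sum_i\lambda_ix^{(i)}=0$.

We show by induction on time that every coordinate of $\sum_i\lambda_iz^{(i)}$ vanishes. Each variable of positive time belongs to a pair $(\kappa,\theta)$ with a check $\bar c\cdot z+\kappa=Q\theta$, in which $\bar c$ involves only variables of earlier times. The induction hypothesis gives
\[
\sum_i\lambda_i\kappa^{(i)}=Q\sum_i\lambda_i\theta^{(i)} .
\]
The left side has absolute value at most $N^2\nu^T<Q$, so both sums are zero. Thus any $N$ elements of $Z_t$ are linearly dependent.
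\qed
\end{proof}

For $t<T$, let $V_t\subseteq\Q^K$ be the span of $\{H_tz:z\in Z_t\}$. Call the seed \emph{good} if, for every $t<T$, the only vector $e\in V_t$ with $M_{t,0}e=\cdots=M_{t,J}e=0$ is the zero vector.

\begin{lemma}
\label{lem:good}
A uniformly random seed is good with probability at least $3/4$.
\end{lemma}
\begin{proof}
A pair $(s,j)$ contributes at a time $t<T$ only if $s+d_j=t$, and then $\alpha_{s,j}$ uses no symbol after $\sigma_t$. By induction, $H_t$, $Z_t$ and $V_t$ are therefore determined by $\sigma_1,\ldots,\sigma_t$ for every $t<T$.

Fix $t<T$. Let $E_0\subseteq\FF_q^K$ be the image of $V_t\cap\Z^K$ modulo $q$. By Lemma~\ref{lem:rank}, this lattice has a basis of fewer than $N$ vectors, so $\dim E_0\le N=k_0/2$. For $0\le j\le J$ define
\[
E_{j+1}=E_j\cap\ker M_{t,j},
\]
with kernels taken over $\FF_q$. The space $E_j$ is determined by $\sigma_1,\ldots,\sigma_{t+2^j-1}$, and $\alpha_{t,j}$ is independent of these symbols. Condition on values of these symbols for which $\dim E_j\le k_j/2$. By Lemma~\ref{lem:design}, the expectation of $\dim E_{j+1}$ is at most $K/u_j^3$. Since $k_{j+1}=K/u_j^2$, Markov's inequality gives
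\[
\Pr\bigl[\dim E_{j+1}>k_{j+1}/2\bigr]\le\frac{K/u_j^3}{K/(2u_j^2)}=\frac2{u_j}.
\]
Hence, except with probability $\sum_j2/u_j\le4/g^3$, we have $\dim E_{J+1}\le k_{J+1}/2<1$, that is, $E_{J+1}=\{0\}$.

Suppose that a non-zero $e\in V_t$ satisfies $M_{t,j}e=0$ for all $j$. Scale it to an integer vector whose entries have greatest common divisor $1$. Its residue modulo $q$ is a non-zero element of $E_{J+1}$. Such a vector thus exists with probability at most $4/g^3$. The union bound over $t$ gives a failure probability of at most $4T/g^3\le1/4$. It does not matter that different values of $t$ share symbols.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:seed}]
Let $x\in X$ satisfy $a\cdot x=0$, and fix any seed. We extend $x$ to the variables of times $1,\ldots,T$ in order. If $H_sz=0$ holds for all $s<t$, then all equations that are cut at time $t$ hold. Their variables are bounded by $\nu^{t-1}$. By Lemma~\ref{lem:cut} we can choose the variables of time $t$, within their bounds, so that the new checks and $H_tz=0$ hold. Hence the final system has a solution.

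Conversely, let the seed be good and let $z$ solve the final system. We show that $H_tz=0$ for $t=T,T-1,\ldots,0$. For $t=T$ this is part of the system. For $t<T$, the pieces of each equation in $M_{t,j}H_tz=0$ belong to a later system, so they hold by induction. Lemma~\ref{lem:cut} gives $M_{t,j}H_tz=0$ for all $j$. Since $z$ satisfies all checks and bounds, we have $H_tz\in V_t$. As the seed is good, $H_tz=0$. For $t=0$ this says that $a\cdot x=0$. By Lemma~\ref{lem:good}, the final system therefore has the properties claimed for the output.

It remains to write it as a \textsc{Subset Sum} instance. It has at most $(T+1)K$ equations, all with coefficients of absolute value at most $Q$. Within the bounds on the variables, every left-hand side has absolute value less than $\nu Q^2$. Aggregation gives one equation with coefficients of $\Oh(TK\log Q)$ bits. Replace each variable with range $\{-R,\ldots,R\}$ by
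\[
-R+\sum_{i<\ell}2^iy_i+(2R-2^\ell+1)\,y_\ell,\qquad\ell=\lfloor\log(2R)\rfloor,
\]
with new $0/1$-variables $y_i$. This expression takes exactly the values $-R,\ldots,R$, and $R\le Q$. We obtain an instance with $\Oh(TK\log Q)$ items and numbers of $\Oh(TK\log Q)$ bits, where $TK\log Q=\Oh(n\log^4n)$. All intermediate numbers have polynomial length, because $g^T\le gm$. So the algorithm runs in polynomial time.
\qed
\end{proof}

\subsection{A Non-Adaptive Turing Kernel for Knapsack}

There are only polynomially many seeds, so we can try them all.

\begin{theorem}
\label{thm:nonadaptive}
\textsc{Knapsack($n$)} admits a deterministic non-adaptive Turing kernel of size $\Oh(n^2\log^8n)$. More precisely, one can compute in polynomial time $n^{\Oh(1)}$ instances $I_{i,\sigma}$ of \textsc{Subset Sum} of this size such that the input is ``yes'' if and only if, for some $i$, all instances $I_{i,\sigma}$ are ``yes''. For \textsc{Subset Sum($n$)} a single index $i$ suffices.
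\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:ft} to both inequalities, and then apply Lemma~\ref{lem:exact}. This gives $n^{\Oh(1)}$ \textsc{Subset Sum} instances $I_i$ with at most $n$ items, one of which is ``yes'' if and only if the input is. For a \textsc{Subset Sum} input we skip this step. Let $I_{i,\sigma}$ be the output of Theorem~\ref{thm:seed} on $I_i$ with seed $\sigma$. Then $I_i$ is ``yes'' if and only if $I_{i,\sigma}$ is ``yes'' for every $\sigma$.
\qed
\end{proof}

\section{Smaller Kernels via Shrinking Weights}
\label{sec:shrink}

The two results of this section replace an integer vector by a shorter equivalent one, by repeating the following step.

\begin{lemma}
\label{lem:shrink}
Let $Y\subseteq\{b\in\Z^r:\norm b_1\le r\}$, let $w,y\in\Z^r$, and let $\eta>0$. Suppose that
\[
\norm{2y-w}_\infty\le\eta/r\le\norm w_\infty/2
\]
and that $y\cdot b=0$ for all $b\in Y$ with $|w\cdot b|\le\eta$. Then $w-y$ is equivalent to $w$ on $Y$, and $\norm{w-y}_\infty\le\frac34\norm w_\infty$.
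\end{lemma}
\begin{proof}
The norm bound follows from $2(w-y)=w-(2y-w)$. If $|w\cdot b|>\eta$, the same identity shows that the sign is preserved, because $|(2y-w)\cdot b|\le\eta$. Otherwise $(w-y)\cdot b=w\cdot b$.
\qed
\end{proof}

Fix $\varepsilon=1/(16r^2)$. An \emph{approximation} of $w\ne0$ is a pair of an integer $h\ge1$ and a vector $v\in\Z^r$ with $\bigl\|hw/\norm w_\infty-v\bigr\|_\infty\le\varepsilon$. With $\mu=\norm w_\infty/h$, this reads
\begin{equation}
\label{eq:approx}
\norm{w-\mu v}_\infty\le\varepsilon\mu .
\end{equation}
Since $v\cdot b$ is an integer and $r\varepsilon<1/4$, it follows for $b\in\Z^r$ with $\norm b_1\le r$ that
\begin{equation}
\label{eq:gap}
|w\cdot b|\le3\mu/4\quad\Longrightarrow\quad v\cdot b=0 .
\end{equation}
By Dirichlet's theorem on simultaneous approximation, there is always an approximation with $h\le\varepsilon^{-r}$.

\subsection{An Adaptive Turing Kernel}

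\begin{theorem}
\label{thm:adaptive}
\textsc{Knapsack($n$)} admits a deterministic Turing kernel of size $\Oh(n^2\log n)$. Its queries are \textsc{Subset Sum} instances with at most $n$ items and numbers of $\Oh(n\log n)$ bits. With such queries one can also compute an instance that has the same solutions as the input and integers of $\Oh(n\log n)$ bits.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:exact}, such queries decide whether a constant number of inequalities with $\Oh(n\log n)$-bit coefficients have a common solution in $X$. By fixing the variables one at a time, they also find a solution. It therefore suffices to compute, for a given $w\in\Z^r$, a vector with entries of $\Oh(n\log n)$ bits that is equivalent to $w$ on $X$.

Put $\Lambda=\varepsilon^{-r}$. As long as $\norm w_\infty\ge16\Lambda r^{r+2}$, we try the following steps for each power of two $\eta$ with $\norm w_\infty/(8\Lambda)<\eta\le\norm w_\infty/4$, until one choice succeeds.
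\begin{enumerate}
\item Let $\tilde w=\lfloor rw/\eta\rfloor$ and $S=\{x\in X:|\tilde w\cdot x|\le2r\}$. The entries of $\tilde w$ have $\Oh(n\log n)$ bits. The set $S$ contains every $x\in X$ with $|w\cdot x|\le\eta$, and every $x\in S$ satisfies $|w\cdot x|\le3\eta$.
\item Compute the span $U$ of $S$ as follows. Maintain linearly independent elements of $S$, starting with none. Cramer's rule gives an integer basis $y_1,\ldots,y_k$ of their orthogonal complement with entries of absolute value at most $r^r$. For each $i$, use the oracle to look for $x\in S$ with $y_i\cdot x\ge1$ or with $y_i\cdot x\le-1$. If one is found, add it and repeat. Otherwise $y_1,\ldots,y_k$ is a basis of $U^\perp$.
\item Let $w^*$ be the orthogonal projection of $w$ onto $U^\perp$. Express $w^*/2$ in the basis $y_1,\ldots,y_k$ and round the coefficients to the nearest integers. This gives $y\in U^\perp\cap\Z^r$ with $\norm{2y-w^*}_\infty\le r^{r+1}$.
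\item If $\norm{2y-w}_\infty\le\eta/r$, the choice succeeds, and we replace $w$ by $w-y$.
\end{enumerate}
By Lemma~\ref{lem:shrink}, a success preserves equivalence on $X$ and shrinks $\norm w_\infty$ by a constant factor.

To see that some choice succeeds, take an approximation $(h,v)$ with $h\le\Lambda$. The power of two $\eta\in(\mu/8,\mu/4]$ is among those tried. For this $\eta$, implication~\eqref{eq:gap} gives $v\in U^\perp$. By~\eqref{eq:approx},
\[
\norm{w-w^*}_\infty\le\norm{w-w^*}_2\le\norm{w-\mu v}_2\le\sqrt r\,\varepsilon\mu\le\eta/(2r).
\]
Moreover $r^{r+1}\le\eta/(2r)$, because $\eta>\norm w_\infty/(8\Lambda)\ge2r^{r+2}$. So the test in the last step is passed. After polynomially many rounds we reach $\norm w_\infty<16\Lambda r^{r+2}=2^{\Oh(n\log n)}$.
\qed
\end{proof}

The bit length in the last assertion is optimal, since H{\aa}stad~\cite{Hastad} constructed threshold functions that require integer weights of magnitude $2^{\Omega(n\log n)}$.

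\subsection{A Subcubic Kernel without Oracle}

Without an oracle we find approximations by lattice reduction, following~\cite{LLL}. The next statement combines block reduction~\cite{MW}, in the form stated in~\cite[Sect.~2]{ALNS}, with the deterministic shortest vector algorithm of~\cite{MV} and the bound $\gamma_\beta\le\beta$ on Hermite's constant.

\begin{theorem}[\cite{MW,MV}]
\label{thm:lattice}
Let $d>\beta\ge2$. Given a basis of a rational lattice $L$ of rank $d$, one can deterministically compute a non-zero vector of $L$ of Euclidean length at most $2\beta^{\lceil d/\beta\rceil}(\det L)^{1/d}$, in time $2^{\Oh(\beta)}$ times a polynomial in the input length.
\end{theorem}

\begin{theorem}
\label{thm:manyone}
\textsc{Knapsack($n$)} and \textsc{Subset Sum($n$)} admit deterministic kernels of size $\Oh(n^3\log\log n/\log n)$.
\end{theorem}
\begin{proof}
We shrink the vector $w\in\Z^r$ of each constraint, preserving equivalence on $Y=\{b\in\Z^r:\norm b_1\le r\}$. Put $d=r+1$, $\beta=\lceil\log r\rceil$, $\rho=2\beta^{\lceil d/\beta\rceil}$ and $\Lambda=(\rho/\varepsilon)^d$. Suppose that $\norm w_\infty\ge2\Lambda^2/\varepsilon$.

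Consider the lattice generated by $\Z^r\times\{0\}$ and $(w/\norm w_\infty,1/\Lambda)$. Its determinant is $1/\Lambda$. By Theorem~\ref{thm:lattice} we find, in polynomial time, a non-zero lattice vector $(hw/\norm w_\infty-v,\,h/\Lambda)$ of length at most $\varepsilon$. As $\varepsilon<1$, we have $h\ne0$, and we may assume $h>0$. Thus $(h,v)$ is an approximation with $\norm v_\infty\le h\le\Lambda$.

Let $y=\lfloor\mu/2\rfloor v$ and $\eta=\mu/2$. Our assumption on $\norm w_\infty$ gives $2h\le\varepsilon\mu$, so~\eqref{eq:approx} yields
\[
\norm{2y-w}_\infty\le2h+\varepsilon\mu\le2\varepsilon\mu\le\eta/r\le\norm w_\infty/2 .
\]
Together with~\eqref{eq:gap}, this shows that Lemma~\ref{lem:shrink} applies. After polynomially many repetitions, the entries of $w$ have $\Oh(\log\Lambda)=\Oh(n^2\log\log n/\log n)$ bits. Since $Y$ contains $X$ and the unit vectors, the solutions and the signs of all numbers are preserved.
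\qed
\end{proof}

\section{A Lower Bound for Turing Kernels}
\label{sec:lower}

The argument of Etscheid et al.~\cite{EKMR} extends to Turing kernels. They show that, under ETH, \textsc{Subset Sum} instances with $n$ items and numbers of polynomial length cannot be solved in time $2^{o(n)}$.

\begin{theorem}
\label{thm:lower}
Assuming ETH, neither \textsc{Subset Sum($n$)} nor \textsc{Knapsack($n$)} admits a Turing kernel of size $o(n^2)$ whose queries are \textsc{Knapsack} instances with non-negative integer data.
\end{theorem}
\begin{proof}
A query of size $s$ has at most $\sqrt s$ items of weight at least $2^{\sqrt s}$. The other items have total weight at most $s2^{\sqrt s}$. We enumerate all subsets of the former and treat the latter by dynamic programming over the total weight. This answers the query in time $2^{\Oh(\sqrt s)}$. A Turing kernel with $s=o(n^2)$ would thus solve the instances above in time $2^{o(n)}$.
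\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We showed that randomness is not needed to reduce \textsc{Knapsack} and \textsc{Subset Sum} to instances of near-quadratic size, provided that polynomially many instances may be produced. Under ETH this is optimal up to a polylogarithmic factor for non-adaptive queries, and up to one logarithmic factor for adaptive queries.

The main question left open is whether there is a deterministic kernel of size $\Oh(n^{3-\delta})$, for some $\delta>0$, that outputs a single instance. For \textsc{Knapsack} we do not know this even with randomness. For \textsc{Subset Sum}, Theorem~\ref{thm:seed} achieves near-quadratic size with $\Oh(\log n)$ random bits, and a sufficiently small constant in the seed length would settle the question: with $c\log n$ bits one could aggregate the outputs for all seeds into one instance of size $n^{2+2c+o(1)}$. It would also be interesting to remove the remaining logarithmic factor from Theorem~\ref{thm:adaptive}.

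\begin{thebibliography}{99}

\bibitem{ALNS}
D.~Aggarwal, J.~Li, P.~Q. Nguyen, and N.~Stephens-Davidowitz.
Slide reduction, revisited---filling the gaps in SVP approximation.
In \emph{Proc. CRYPTO}, 2020. arXiv:1908.03724.

\bibitem{EKMR}
M.~Etscheid, S.~Kratsch, M.~Mnich, and H.~R\"oglin.
Polynomial kernels for weighted problems.
\emph{J. Comput. Syst. Sci.}, 84:1--10, 2017. arXiv:1507.03439.

\bibitem{FG}
M.~A. Forbes and V.~Guruswami.
Dimension expanders via rank condensers.
In \emph{Proc. APPROX/RANDOM}, 2015.

\bibitem{FS}
M.~A. Forbes and A.~Shpilka.
Quasipolynomial-time identity testing of non-commutative and read-once oblivious algebraic branching programs.
In \emph{Proc. FOCS}, 2013.

\bibitem{FT}
A.~Frank and \'E.~Tardos.
An application of simultaneous Diophantine approximation in combinatorial optimization.
\emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{GK}
V.~Guruswami and S.~Kopparty.
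Explicit subspace designs.
\emph{Combinatorica}, 36(2):161--185, 2016.

\bibitem{HN}
D.~Harnik and M.~Naor.
On the compressibility of NP instances and cryptographic applications.
\emph{SIAM J. Comput.}, 39(5):1667--1713, 2010.

\bibitem{Hastad}
J.~H{\aa}stad.
On the size of weights for threshold gates.
\emph{SIAM J. Discrete Math.}, 7(3):484--492, 1994.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.}, 63(4):512--530, 2001.

\bibitem{JRW}
B.~M.~P. Jansen, S.~K. Roy, and M.~W{\l}odarczyk.
On the hardness of compressing weights.
In \emph{Proc. MFCS}, 2021. arXiv:2107.02554.

\bibitem{JKW}
K.~Jansen, K.~Kahler, and C.~Wambsganz.
Equivalent instances for scheduling and packing problems.
arXiv:2512.10635, 2025.

\bibitem{LLL}
A.~K. Lenstra, H.~W. Lenstra, Jr., and L.~Lov\'asz.
Factoring polynomials with rational coefficients.
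\emph{Math. Ann.}, 261:515--534, 1982.

\bibitem{MV}
D.~Micciancio and P.~Voulgaris.
A deterministic single exponential time algorithm for most lattice problems based on Voronoi cell computations.
\emph{SIAM J. Comput.}, 42(3):1364--1391, 2013.

\bibitem{MW}
D.~Micciancio and M.~Walter.
Practical, predictable lattice basis reduction.
In \emph{Proc. EUROCRYPT}, 2016.

\bibitem{NLZ}
J.~Nederlof, E.~J. van Leeuwen, and R.~van der Zwaan.
Reducing a target interval to a few exact queries.
In \emph{Proc. MFCS}, 2012. arXiv:1208.4225.

\bibitem{WZ}
A.~Wigderson and D.~Zuckerman.
Expanders that beat the eigenvalue bound: explicit construction and applications.
\emph{Combinatorica}, 19(1):125--138, 1999.

\end{thebibliography}

\end{document}
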